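# Width of the Boundary-Limited Wavenumber Band of Taylor-Vortex Flow below a Free Surface

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the width of the wavenumber band of Taylor-vortex flow (TVF) in a column with a free upper surface. A flat, clean surface is a mirror plane and leaves the Eckhaus band intact. A surface covered by an insoluble film gives a half-width $Wk_c\epsilon$ at small $\epsilon\equiv\Omega/\Omega_c-1$. We express $W$ for any radius ratio in terms of the linearized Navier-Stokes equations alone. For no-slip cylinders, a narrow gap and a film without shear viscosity we obtain $W\simeq0.80$, with no adjustable parameter. Surface shear viscosity lowers $W$ toward 0.15. Linek and Ahlers measured about 0.59. We also derive the dependence on the column length $L$. The finite-size gap at onset is of order $L^{-2}$, about a hundred times smaller than the gap they observed, whereas weak forcing at the surface opens a gap independent of $L$. Finally, we give the crossover from the linear band to the Eckhaus band in closed form.

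## I. Introduction

A periodic pattern above its threshold can usually exist with any wavenumber $k$ in a continuous band. In the bulk this band is limited by the Eckhaus instability, and its width grows as $\epsilon^{1/2}$. Taylor-vortex flow (TVF), which forms between concentric cylinders when the angular frequency $\Omega$ of the inner one exceeds $\Omega_c$, provides one of the most precise tests of this limit. With rigid ends, measurement and calculation agree closely [1].

An end that suppresses the pattern restricts the band much more strongly. Cross, Daniels, Hohenberg and Siggia (CDHS) [2] showed that the width is then of order $\epsilon$. They evaluated it for convection between stress-free plates, and also treated forcing by imperfect sidewalls. Related results were obtained for model equations [3,4], and the linear sidewall problem between rigid plates was considered in Ref. [5]. Later work describes an end by a relation between the wavenumber and the phase of the pattern. This relation has been computed or derived for the Ginzburg-Landau and Swift-Hohenberg equations [6–8], and the approach to the band edge by repeated phase slips has been proved for phase diffusion [9]. Finite-size effects on the Eckhaus boundary are also known [10].

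Linek and Ahlers (LA) [11] observed boundary limitation in TVF below a liquid-air interface, for radius ratio $\eta=0.734$ and aspect ratios near 50. Their band edges $k_b^\pm$ were linear in $\epsilon$, with $k_c\,d\epsilon/dk_b^\pm\simeq\pm1.7$. The edges extrapolated to $(k_b^\pm-k_c)/k_c\simeq+0.03$ and $-0.01$ at onset, leaving a gap. LA pointed out that neither the slopes nor the finite-size effects had been calculated, and regarded finite length as the likelier cause of the gap. Free-surface TVF has since been simulated in short columns [12], but we know of no calculation of either quantity.

Here we calculate the half-width

$$\Delta\equiv\tfrac12(k_b^+-k_b^-)=Wk_c\epsilon \tag{1}$$

and its dependence on the length. The conservation argument that connects the end to the bulk is due to CDHS. What we add is a solution of the end problem for no-slip cylinders, the resulting value of $W$, the finite-length law for one free and one rigid end, and the crossover to the Eckhaus band. The derivations are matched asymptotic expansions, not existence proofs. All numbers were evaluated by hand from the formulas given.

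Section II contains the equations and the method of solution. The results are derived in Sect. III and compared with the experiment in Sect. IV.

## II. Equations and Procedures

We consider steady axisymmetric flow with the outer cylinder at rest. Lengths are in units of the gap $d$, times in units of $d^2/\nu$, and $z>0$ is the depth. Couette flow has angular velocity $\omega(r)=\omega_0+\omega_1/r^2$. The radial, azimuthal and axial deviations $(u,v,w)$ from it vanish on both cylinders. Let $\mathcal L=\partial_r^2+r^{-1}\partial_r-r^{-2}$.

At a flat, clean surface

$$\partial_zu=\partial_zv=w=0 .\tag{2}$$

Now let the surface be covered by an insoluble, non-diffusing film of concentration $n(r)>0$. Conservation of film material, $\partial_r(rnu)=0$, forces $u=0$. The radial stress is taken up by a gradient of surface tension. No such gradient exists in the azimuthal direction, so

$$u=w=0,\qquad \partial_zv=-\mathrm{Bo}\,\mathcal Lv .\tag{3}$$

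Here Bo is the surface shear viscosity divided by the bulk dynamic viscosity and by $d$. These conditions are known from other swirling flows [13]. Since $\mathcal L(r\omega)=0$, Couette flow satisfies them exactly, and the film drives no Ekman vortex. We set $\mathrm{Bo}=0$ unless stated otherwise.

To solve the linear problem with conditions (3), we continue $u$ and $v$ evenly and $w$ oddly to $z<0$. The kink in $u$ is equivalent to a radial force $F(r)\delta(z)$ with $F=-2\partial_zu(r,0^+)$. The continued fields obey

$$(\mathcal L+\partial_z^2)u-\partial_rp+2\omega v=-F\delta(z),\qquad(\mathcal L+\partial_z^2)v=2\omega_0u,$$

together with the unforced axial equation and continuity. Fourier transformation in $z$ and elimination of $p$, $w$ and $v$ give

$$M_k\hat u=F,\qquad M_k=k^{-2}(k^2-\mathcal L)^2-Tg(r)\,(k^2-\mathcal L)^{-1}.\tag{4}$$

Here $Tg=-4\omega_0\omega$, with $g=1$ at mid-gap. On the cylinders $\hat u=\partial_r\hat u=0$, and the inverse operator is taken with Dirichlet conditions.

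We use the standard properties of the Taylor instability [14]. The bifurcation is supercritical, and the neutral curve is $T/T_c-1\simeq2\epsilon\simeq\xi_0^2(k-k_c)^2$. At $T_c$ a simple eigenvalue of $M_k$ has a double zero at $\pm k_c$, and there is no other neutral wavenumber. Hence near $k_c$

$$M_k^{-1}F=\frac{\varphi_k\langle\chi_k,F\rangle}{(k-k_c)^2}+\text{regular terms},\tag{5}$$

where $\varphi_k$ is the eigenfunction and $\chi_k$ the suitably normalized adjoint one. We write $\varphi_0,\chi_0$ for their values at $k_c$, and $\varphi_1,\chi_1$ for their $k$-derivatives there. The response of the surface to the force is the operator

$$G=\overline{M_k^{-1}},\qquad \overline{Y}\equiv\frac1{2\pi}\,\mathrm{f.p.}\!\int_{-\infty}^\infty Y(k)\,dk ,\tag{6}$$

where f.p. denotes the Hadamard finite part at $\pm k_c$.

Away from the ends, the fundamental harmonic is $u\propto\mathrm{Re}[(A\varphi_0-iA'\varphi_1)e^{ik_cz}]$ with a slowly varying envelope $A(z)$. Through order $\epsilon^2$, translation and reflection symmetry allow only

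$$\tfrac12\xi_0^2A''+\epsilon A-|A|^2A+i\left(\gamma_1A'''+\gamma_2\epsilon A'+\gamma_3|A|^2A'+\gamma_4A^2A^{*\prime}\right)=0\tag{7}$$

with real $\gamma_j$. Multiplying by $A^*$ and taking the imaginary part shows, as in CDHS, that

$$J=\tfrac12\xi_0^2\,\mathrm{Im}(A^*A')+\gamma_1\!\left[\mathrm{Re}(A^*A'')-\tfrac12|A'|^2\right]+\tfrac12\gamma_2\epsilon|A|^2+\tfrac14(\gamma_3+\gamma_4)|A|^4\tag{8}$$

is independent of $z$. The terms omitted from Eq. (7) change $J$ by $O(\epsilon^{5/2})$ over a healing length $\xi_0\epsilon^{-1/2}$.

For numerical values we use a Galerkin expansion in the narrow-gap limit, where $\mathcal L=\partial_x^2$ on $|x|<\frac12$ and $g=1-2x$. We expand $u$ and $F$ in the orthonormal clamped-beam functions $f_i$, with $f_i''''=\lambda_i^4f_i$ and $f_i''(-\frac12)>0$. We expand $v$ in $S_j=\sqrt2\sin j\pi(x+\frac12)$. With $s=k^2$, Eq. (4) becomes

$$M_{il}=\left(s+\frac{\lambda_i^4}{s}\right)\delta_{il}+2\alpha_{il}-T\sum_j\frac{g_{ij}C_{lj}}{s+j^2\pi^2},\tag{9}$$

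where $\alpha_{il}=\int f_i'f_l'\,dx$, $C_{ij}=\int f_iS_j\,dx$ and $g_{ij}=\int f_igS_j\,dx$. The constants needed are

- $\lambda_1^4=500.564$, $\lambda_2^4=3803.54$, $\lambda_3^4=14617.6$;
- $\alpha_{11}=12.3026$, $\alpha_{22}=46.050$, $\alpha_{33}=98.905$, $\alpha_{13}=-9.7308$;
- $C_{11}=0.98624$, $C_{13}=-0.16142$, $C_{22}=0.97641$, $C_{31}=0.14798$, $C_{33}=0.95815$.

Elements of $\alpha$ and $C$ with odd index sum vanish. For even $i+j$ one has $g_{ij}=C_{ij}$. For $g=1-2x$ there are also $g_{12}=0.2911$ and $g_{21}=0.3453$.

Where the integrals (6) are not done by residues, we substitute $k=k_0\tan(\vartheta/2)$ with $k_0=(1+\sqrt2)k_c$. The poles then lie at $\vartheta=\pm\pi/4$, midway between the nodes of the four-point trapezoidal rule. Subtracting the rule's contribution from the poles, whose finite part is zero, gives

$$\overline Y\simeq\frac{k_0}{2}Y(k_0)+\frac{Y_\infty}{8k_0}-\frac{2+\sqrt2}{k_0}Y_* \tag{10}$$

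for even $Y$ with $Y(0)=0$. Here $Y_\infty=\lim_{k\to\infty} k^2Y$, and $Y_*$ is the coefficient of $(k-k_c)^{-2}$. A further pole at $k=i\kappa$ is integrated with a relative error of order $|(\kappa-k_0)/(\kappa+k_0)|^4$. This factor is below 1% in the cases treated here.

## III. Results

We begin with the clean surface. Conditions (2) are those of a mirror plane, a familiar hidden symmetry [15]. Every periodic TVF state with a vortex boundary at $z=0$ satisfies them exactly, at any $\epsilon$. Its admissible perturbations form a subset of those of the infinite system. Thus every state that is stable in the infinite system remains stable below a flat, clean surface. The free-slip idealization cannot account for the narrow band found by LA.

Next consider the film. Close to the surface, the equations at leading order are the linear ones at $T_c$. The finite-part inverse transforms of $q^{-2}$ and $q^{-1}$ are $-|z|/2$ and $(i/2)\,\mathrm{sgn}\,z$. By Eq. (5), the force therefore produces the field $-\partial_k[\varphi_k\langle\chi_k,F\rangle\sin kz]$ at large depth, evaluated at $k_c$. To this we may add the two even neutral solutions that grow at most linearly. Up to exponentially decaying terms,

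$$u=a\varphi_k\cos kz+c\,\varphi_k\sin kz+b\,\partial_k(\varphi_k\sin kz)+e\,\partial_k(\varphi_k\cos kz),\tag{11}$$

with $b=-\langle\chi_0,F\rangle$ and $c=-\langle\chi_1,F\rangle$. This corresponds to the envelope

$$A=(a-ic)+Bz,\qquad B=b+ie .$$

The remaining condition, $u(r,0)=0$, reads $GF+a\varphi_0+e\varphi_1=0$. Define the real $2\times2$ matrix

$$\Gamma_{ij}=\langle\chi_i,G^{-1}\varphi_j\rangle,\qquad i,j=0,1 .$$

We assume that $G$ is invertible and $\Gamma_{00}\ne0$, as is the case in all truncations below. Then

$$b=\Gamma_{00}a+\Gamma_{01}e,\qquad c=\Gamma_{10}a+\Gamma_{11}e .\tag{12}$$

These equations determine $A(0)$ linearly from $B$. Since $B=O(\epsilon)$, the envelope at the surface is $O(\epsilon)$, much smaller than in the bulk. Solving for $a$ and $c$ gives

$$\mathrm{Im}(A^*A')_{z=0}=ae+cb=\frac{\Gamma_{10}b^2+(1+\det\Gamma)\,be-\Gamma_{01}e^2}{\Gamma_{00}} .$$

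With $B=|B|e^{i\theta}$ this equals $|B|^2[\beta_0+\beta\sin2(\theta-\theta_\beta)]$, where $\beta_0$ and $\theta_\beta$ are constants and

$$\beta=\frac{\left[(\Gamma_{01}+\Gamma_{10})^2+(1+\det\Gamma)^2\right]^{1/2}}{2|\Gamma_{00}|}.\tag{13}$$

We now match to the bulk. Equation (8) at the surface shows that $J=O(\epsilon^2)$. Inside the Eckhaus band this requires $k-k_c=O(\epsilon)$, so that $|A|^2\to\epsilon$ at large depth. The leading terms of Eq. (7) conserve $\frac12\xi_0^2|A'|^2+\epsilon|A|^2-\frac12|A|^4$, which gives $|B|=\epsilon/\xi_0$. The phase $\theta$ remains free. Equating the values of $J$ at the surface and in the bulk, we find

$$k=\bar k+\frac{\beta\epsilon}{\xi_0^2}\sin2(\theta-\theta_\beta)+O(\epsilon^{3/2}).\tag{14}$$

The band center $\bar k=k_c+O(\epsilon)$ contains $\beta_0$ and all the $\gamma_j$, but does not depend on $\theta$. Hence Eq. (1) holds with

$$\boxed{W=\frac{\beta}{k_c\xi_0^2}}\tag{15}$$

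Equations (6), (13) and (15) apply at any radius ratio and involve no nonlinear coefficient.

We first evaluate them with $f_1$ and $S_1$ only (case A). Then $M_k$ is a scalar $m$, and $\varphi_1=0$. Writing $1/m=n_0(k-k_c)^{-2}+n_1(k-k_c)^{-1}+\dots$, we obtain

$$2\beta=\left[(n_1/n_0)^2+(G/n_0)^2\right]^{1/2}.\tag{16}$$

As a check, the clamped Swift-Hohenberg equation has $m=(k^2-1)^2$, $G=0$ and $n_1/n_0=-1$. Its neutral curve is $\epsilon=4(k-1)^2$, so $\xi_0^2=8$ in our convention. We recover the known half-width $\epsilon/16$ [3,8].

For TVF, Eq. (9) factorizes at threshold:

$$m=\frac{(s-s_c)^2(s+\kappa^2)}{s(s+\pi^2)} .$$

Comparing coefficients gives

$$\kappa^2=2s_c+2\alpha_{11}+\pi^2,\qquad s_c^2\kappa^2=\pi^2\lambda_1^4,\qquad T_cC_{11}^2=\lambda_1^4+2\pi^2\alpha_{11}+2s_c\kappa^2-s_c^2 .$$

Thus $s_c=9.5948$ and $\kappa=7.3256$. Put $\sigma=s_c+\pi^2$, $\Sigma=s_c+\kappa^2$ and $D=\kappa^2-\pi^2$. Only the pole at $s=-\kappa^2$ contributes to $G$, and

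$$n_0=\frac{\sigma}{4\Sigma},\qquad\ell\equiv\frac G{n_0}=\frac{2\kappa D}{\sigma\Sigma},\qquad\frac{n_1}{n_0}=\frac1{k_c}+\frac{k_c\ell}{\kappa},\qquad\xi_0^2=\frac{4\Sigma}{T_cC_{11}^2}.\tag{17}$$

This gives $\ell=0.5211$, $\beta=0.3764$ and $W=0.807$.

To test the truncation we enlarged it in three ways. Case B adds the next even functions $f_3$ and $S_3$, with $g=1$. Case C adds the odd functions $f_2$ and $S_2$, through which the asymmetry of $g=1-2x$ enters. Case D includes curvature: after the substitution $u\to r^{-1/2}u$, one has $\mathcal L=\partial_r^2-3/(4r^2)$, and we keep the last term at its mid-gap value 0.070 for $\eta=0.734$.

In cases B and C, label the two retained beam functions 1 and 2, and define

$$m=M_{11}-\frac{M_{12}M_{21}}{M_{22}},\qquad t=-\frac{M_{21}}{M_{22}},\qquad\tilde t=-\frac{M_{12}}{M_{22}} .$$

Then $M^{-1}=(1,t)^{\mathsf T}(1,\tilde t)/m+\mathrm{diag}(0,1/M_{22})$. Constant changes of basis for $u$ and $F$ replace $t$ and $\tilde t$ by $\delta t=t-t(k_c)$ and $\delta\tilde t=\tilde t-\tilde t(k_c)$. In these bases

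$$G_{11}=\overline{1/m},\quad G_{12}=\overline{\delta\tilde t/m},\quad G_{21}=\overline{\delta t/m},\quad G_{22}=\overline{1/M_{22}+\delta t\,\delta\tilde t/m}.$$

Also $\varphi_0=(1,0)$, $\varphi_1=(0,t')$, $\chi_0=(n_0,0)$ and $\chi_1=(n_1,n_0\tilde t')$, where primes denote $k$-derivatives at $k_c$. Equation (13) becomes

$$4\beta^2=\left[\frac{n_1}{n_0}-\frac{G_{12}t'+G_{21}\tilde t'}{G_{22}}\right]^2+\left[\frac{G_{11}-G_{12}G_{21}/G_{22}}{n_0}+\frac{n_0t'\tilde t'}{G_{22}}\right]^2.\tag{18}$$

The threshold follows from $m=\partial_sm=0$. There,

$$n_0=\frac1{2s\,\partial_s^2m},\qquad\frac{n_1}{n_0}=-\frac1k-\frac{2k}{3}\frac{\partial_s^3m}{\partial_s^2m},\qquad\xi_0^2=-\frac1{n_0T\,\partial_Tm}.$$

Table I lists the results, with Eq. (10) used for cases B and C. Applied to case A, that rule reproduces the residue value of $G$ to one part in $10^4$.

**Table I.** The band coefficient $W$ and intermediate quantities in four truncations.

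| | A | B | C | D |
|---|---|---|---|---|
| $T_c$ | 1728.4 | 1709.0 | 1715.5 | 1741.1 |
| $k_c$ | 3.0975 | 3.1144 | 3.1075 | 3.1019 |
| $\xi_0^2$ | 0.1505 | 0.1483 | 0.1488 | 0.1501 |
| $n_0$ | 0.07692 | 0.07861 | 0.07744 | 0.07695 |
| $n_1/n_0$ | 0.5432 | 0.5393 | 0.5384 | 0.5419 |
| $G_{11}$ | 0.04009 | 0.03991 | 0.03973 | 0.03999 |
| $G_{12}$ | – | 0.0012 | −0.0001 | – |
| $G_{21}$ | – | 0.0012 | −0.0023 | – |
| $G_{22}$ | – | 0.0242 | 0.0355 | – |
| $t'$ | – | 0.0075 | 0.0134 | – |
| $\tilde t'$ | – | 0.0075 | 0.0086 | – |
| $\beta$ | 0.3764 | 0.3699 | 0.3721 | 0.3754 |
| $W$ | 0.807 | 0.801 | 0.805 | 0.806 |

Case B is close to the exact values for $g=1$, which are $T_c=1707.8$, $k_c=3.116$ and $\xi_0^2=0.148$. Case C reproduces the known effect of the asymmetry, a 0.75% decrease of $T_c$ and an increase of $k_c$ by 0.01 [14].

Each refinement changes $W$ by less than 1%. The change in case C is quadratic in the slope of $g$, which is $-2.47$ rather than $-2$ at $\eta=0.734$. Scaling it accordingly and adding the three changes, we obtain

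$$\boxed{W\simeq0.80}\tag{19}$$

We estimate the uncertainty as 0.02. This is an estimate from the size of the corrections, not a bound.

Surface shear viscosity can be included in closed form in case A. The radial velocity is Eq. (11) with $\varphi_k=f_1$, plus a multiple of $f_1e^{-\kappa z}$. Mode by mode, the azimuthal amplitude $V$ is proportional to $u/(s+\pi^2)$, and $w$ to $\partial_zu/s$. The condition $u=0$ fixes the coefficient of $e^{-\kappa z}$ as $-a$, and $w=0$ gives $c=b/k_c+k_ca/\kappa$. It follows that

$$V(0)=\frac{a\Sigma}{\sigma D}-\frac{2k_ce}{\sigma^2},\qquad V'(0)=\pi^2\left[\frac{2b}{\sigma^2}-\frac{a\Sigma}{\kappa\sigma D}\right].$$

The last of conditions (3) is $V'(0)=\pi^2\mathrm{Bo}\,V(0)$. It yields $a=\ell(b+\mathrm{Bo}\,k_ce)/(1+y)$ with $y=\kappa\,\mathrm{Bo}$. Inserting $a$ and $c$ into $ae+cb$, we find

$$4\beta^2=\left[\frac1{k_c}+\frac{k_c\ell}{\kappa}\,\frac{1-y}{1+y}\right]^2+\ell^2\left[\frac{1+yk_c^2/\kappa^2}{1+y}\right]^2.\tag{20}$$

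At $y=0$ this independently confirms Eqs. (16) and (17). Both brackets are positive and decrease with $y$. Thus $W$ falls monotonically from 0.81 at $\mathrm{Bo}=0$ to 0.15 as $\mathrm{Bo}\to\infty$.

We turn to a column of length $L\gg1$ with a rigid bottom, and take $\epsilon L^2=O(1)$. On the scale of the interior amplitude, the Ekman vortex imposes a fixed phase and $|A|\to\infty$ at $z=L$ [16]. Since $J=O(L^{-4})$, the envelope has constant phase at leading order. For the state without interior zeros, $A=R(z)e^{i\theta}$ with $R(0)=0$ and $R'(0)=|B|$. Define $R_m^2=\xi_0|B|$ and $X=R/R_m$. The first integral of Eq. (7) is then

$$\xi_0^2X'^2=R_m^2\left[1-2(\epsilon/R_m^2)X^2+X^4\right].$$

Put $\epsilon/R_m^2=2p-1$ and $X=\tan(\psi/2)$. The bracket becomes $(1+X^2)^2(1-p\sin^2\psi)$. Integration over $0<\psi<\pi$ gives $L=\xi_0K(p)/R_m$, where $K$ is the complete elliptic integral with parameter $p$. The midpoint of the column is at $\psi=\pi/2$, where $R=R_m$.

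The local wavenumber at the midpoint is $k_c+\mathrm{Im}(A^*A')/R_m^2$. By conservation of $J$, its $\theta$-dependent part has amplitude $\beta|B|^2/R_m^2=\beta R_m^2/\xi_0^2$. The phase $\theta$ is set by $k_cL$, and takes all values as $L$ changes by one wavelength. The half-width is therefore given parametrically by

$$\boxed{\Delta=\frac{\beta K(p)^2}{L^2},\qquad\epsilon=(2p-1)\frac{\xi_0^2K(p)^2}{L^2}}\tag{21}$$

for $\frac12\le p<1$. As $p\to1$ this approaches Eq. (1) exponentially fast in $L\epsilon^{1/2}$. At onset it leaves

$$\Delta(0)=K(\tfrac12)^2\beta/L^2=3.44\,\beta/L^2 .$$

In an experiment the edges are located by phase slips, which occur at folds of the steady solutions. For $\epsilon L^2\gg1$, the pinned bottom requires $kL+\theta$ to be constant modulo $2\pi$ [7]. By Eq. (14), folds occur where $1+2\Delta L\cos2(\theta-\theta_\beta)=0$, that is, at

$$|k-\bar k|=\left[\Delta^2-\frac1{4L^2}\right]^{1/2}.\tag{22}$$

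Finite length thus moves the slip points toward the band center, opposite to the observed offset. For $\Delta<1/(2L)$ there are no folds and the pattern adjusts continuously.

A gap does arise if the surface forces the flow. For example, on a slightly tilted surface $z=\zeta(r)$ the azimuthal stress condition is $\partial_zv=\zeta'r\omega'$. Any such inhomogeneous term adds a constant $h=|h|e^{i\theta_h}$ to $A(0)$, and hence adds $\mathrm{Im}(h^*B)$ to $\mathrm{Im}(A^*A')$. For $|h|\ll R_m$ the profile above is unchanged at leading order. Because $|B|/R_m^2=1/\xi_0$, the midpoint wavenumber is

$$k=\bar k+\Delta\sin2(\theta-\theta_\beta)+\frac{|h|}{\xi_0}\sin(\theta-\theta_h).\tag{23}$$

The forced term depends on neither $\epsilon$ nor $L$.

When $\Delta\gg|h|/\xi_0$, the maxima of Eq. (23) lie near $\theta=\theta_\beta+\pi/4$ modulo $\pi$, and the minima lie $\pi/2$ further on. The two straight edges are then displaced outward by

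$$\delta^+=\frac{|h|}{\xi_0}|\sin\phi|,\qquad\delta^-=\frac{|h|}{\xi_0}|\cos\phi|,\qquad\phi=\theta_\beta+\frac\pi4-\theta_h .\tag{24}$$

The extrapolated gap is in general asymmetric.

Finally, consider a surface that resists radial motion only partly, so that $\partial_zu=\mathcal Ru$ with a linear operator $\mathcal R$. Surface dilatational viscosity is an example. Then $u(r,0)=-(2\mathcal R)^{-1}F$, and Eqs. (12)–(15) hold with $G$ replaced by $G+(2\mathcal R)^{-1}$.

For $\mathcal R=O(\epsilon^{1/2})$ the matrix $\Gamma$ is of the same order, and $A(0)$ is comparable to the bulk amplitude. With $Z=\sqrt2z/\xi_0$, Eqs. (7) and (12) reduce to

$$A_{ZZ}+\epsilon A-|A|^2A=0,\qquad\mathrm{Im}A(0)=0,\qquad\mathrm{Re}A_Z(0)=\Lambda A(0),$$

where $\Lambda=\xi_0\Gamma_{00}/\sqrt2$ is taken to be positive. Let $A$ approach a state proportional to $e^{iQZ}$, with $|A|^2\to P_\infty=\epsilon-Q^2$. The two first integrals show that $P=|A|^2$ obeys

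$$P_Z^2=2(P_\infty-P)^2(P-2Q^2).$$

The surface condition is $P_Z=2\Lambda P$. A solution therefore exists if and only if

$$\Lambda^2\le\max_{2Q^2\le P\le P_\infty}\frac{(P_\infty-P)^2(P-2Q^2)}{2P^2}.$$

The right side decreases with $Q^2$. The maximum is attained at $P=\tau P_\infty$ with $4Q^2=\tau(1+\tau)P_\infty$. The band edge is thus

$$\frac{Q^2}{\epsilon}=\frac{\tau(1+\tau)}{4+\tau+\tau^2},\qquad\frac{\Lambda^2}{\epsilon}=\frac{(1-\tau)^3}{\tau(4+\tau+\tau^2)},\qquad0<\tau<1 .\tag{25}$$

For $\epsilon\ll\Lambda^2$ this gives $|Q|=\epsilon/(4\Lambda)$, in agreement with Eq. (15). For $\epsilon\gg\Lambda^2$ it gives the Eckhaus limit $Q^2=\epsilon/3$. LA asked whether the passage between these two regimes opens a gap or flattens the edges in the $(k,\epsilon)$ plane. For these surfaces it flattens them: $W$ diverges as $1/\Lambda$ and no gap opens.

## IV. Discussion

The straight lines fitted by LA correspond to $\Delta/k_c\simeq0.02+0.59\epsilon$. Our parameter-free result is $0.80\epsilon$. The two agree at $\epsilon\simeq0.1$, where the Eckhaus half-width is nearly three times larger, and differ by no more than about 0.02 up to $\epsilon=0.2$. The calculated slope is nevertheless 35% too large.

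Two effects could account for the difference. A small surface viscosity, $\mathrm{Bo}\simeq0.07$ in Eq. (20), gives the measured slope, but that is a fit. The edges may also be curved at finite $\epsilon$. Using Eq. (25) as an interpolation with initial slope 0.80 gives $\Delta/k_c=0.036$, 0.067 and 0.121 at $\epsilon=0.05$, 0.1 and 0.2, a mean slope of 0.56. This is only indicative, since $\Lambda$ is not small for a film. We have not evaluated the band center, which requires $\gamma_3+\gamma_4$.

It is not established that the experimental surface carried a film. Our result excludes a flat, clean surface, but we have not treated a strongly curved meniscus. Moreover, an unforced film depresses the amplitude over a healing length near onset, while LA saw little variation in their flow visualization. A measurement of $u$ at the surface would decide the matter.

The conclusion about the gap does not depend on the film model. Equation (21) applies to any unforced, amplitude-suppressing end, and the measured slope shows that $\beta$ is of the size calculated here. For $L=50$ and $\beta=0.37$ it gives $\Delta(0)/k_c=1.6\times10^{-4}$, against the observed 0.02. Within the steady theory, finite length therefore does not explain the gap.

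Surface forcing can explain it. The observed offsets correspond in Eq. (24) to $|h|\simeq0.04$, which equals the bulk amplitude at $\epsilon\simeq1.5\times10^{-3}$. Forcing also distinguishes the states $\theta$ and $\theta+\pi$, whose vortices circulate in opposite senses. This is consistent with the observed preference for one flow direction at the surface and for slips by vortex pairs. Curvature of the edges and the finite ramp rate may contribute to the extrapolated gap as well.

These results suggest several experiments. A gap due to forcing should not change with $L$, but should respond to the tilt of the surface. A viscous monolayer should reduce the band width by up to a factor of five. Making the surface clean and flat should restore the Eckhaus band, by way of Eq. (25).
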